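\documentclass[11pt, twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate,hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathrm{P}}
\newcommand{\units}{(\Z/p\Z)^\times}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title[Topologically Trivial $G$-Vector Bundles]{Topologically Trivial $G$-Vector Bundles and Exotic Equivariant Smoothings}
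\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\Z/p\Z$ act smoothly on a manifold $X$, and let $M$ be a fixed component of finite homotopy type with normal bundle $M\times V$.
Extending examples of Schultz, Wang proved that if $M$ carries infinitely many $G$-vector bundles with fiber $V$ and vanishing Atiyah-Singer class, then infinitely many of them are normal bundles in other equivariant smoothings of $X$.
We give a short proof.
We show that suitable bundles are fiberwise equivariantly homeomorphic to a product.
This property survives Whitney sums and pullbacks, and as a result it only has to be checked over $S^2$.
Neither block bundles nor the Cappell-Weinberger description of their classifying space is needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
In dimensions at least $5$, smooth structures on a topological manifold are governed by the space $TOP/O$, whose homotopy groups are finite \cite{KM,KS}.
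A closed manifold of such a dimension is therefore homeomorphic to only finitely many smooth manifolds.
This finiteness can fail when a finite group acts, because an equivariant homeomorphism need not preserve the normal bundle of the fixed set.
The purpose of this paper is to give a short proof of Wang's theorem \cite{Wang} on this phenomenon.

Throughout, $p$ is an odd prime, $G=\Z/p\Z$ has generator $g_0$, and $\zeta=e^{2\pi i/p}$.
Manifolds need not be compact, and they have no boundary unless one is indicated.

\begin{definition}
Let $X$ be a smooth $G$-manifold.
An equivariant homeomorphism $\alpha:Y\to X$ from a smooth $G$-manifold is called a \emph{$G$-smoothing}.
The manifolds $Y$ that occur, taken up to equivariant diffeomorphism, form the set $\overline{TOP/O}_G(X)$.
If $M$ is a component of $X^G$, the normal bundle of $\alpha^{-1}(M)$, regarded as a bundle over $M$, is called an \emph{exotic normal bundle of $(X,M)$}.
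\end{definition}

A real representation $V$ is \emph{free} if $V^G=0$.
All our $G$-vector bundles have free fibers and trivial action on the base.
For such a bundle $E$ and $k\in\units$, let $E_k$ be the $\zeta^k$-eigenbundle of $g_0$ in $E\otimes\C$.
Then $E_{-k}=\overline{E_k}$ and $E\cong\bigoplus_{k=1}^{(p-1)/2}E_k$, and $c_1(E)$ denotes the first Chern class of this sum.
Characteristic classes are rational unless we say otherwise.

\subsection{The Atiyah-Singer Class}
Let $z_{k,1},z_{k,2},\dots$ be the Chern roots of $E_k$, and put
\[
Q_k(z)=\frac{\zeta^k-1}{\zeta^k+1}\cdot\frac{\zeta^ke^z+1}{\zeta^ke^z-1},
\qquad
\mc M(E)=\prod_{k=1}^{(p-1)/2}\prod_jQ_k(z_{k,j}).
\]
Suppose $Z$ is a closed, oriented, even dimensional smooth $G$-manifold whose fixed set $M$ is connected and has normal bundle $E$.
The $G$-signature theorem \cite[Section 6]{AS} says that
\begin{equation}\label{eq: signature}
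\sign_G(Z)(g_0)=A\cdot\langle\mc L(M)\mc M(E),[M]\rangle,
\end{equation}
where $A$ is a nonzero constant and $\mc L(M)=1+\cdots$ is a series in the Pontryagin classes of $M$.
Up to a constant factor, $\mc M(E)$ is the \emph{Atiyah-Singer class} of \cite{Wang}.
It is said to \emph{vanish} if its terms of positive degree are zero, that is, if $\mc M(E)=1$.

Ewing \cite{Ewing1,Ewing2} found that a bundle over a sphere can have vanishing Atiyah-Singer class and a nonzero Chern class only when the sphere is $S^2$ and $2$ has odd order modulo $p$.
Schultz \cite{Schultz} realized such bundles as exotic normal bundles for actions on spheres.
Wang \cite{Wang} passed from $S^2$ to general fixed sets, using Cappell and Weinberger's description \cite{CW} of the classifying space for lens space block bundles.

\subsection{Main Results}
The following is \cite[Theorem 1.6]{Wang}.

\begin{restatable}[Wang]{theorem}{MainThm}\label{thm: main}
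Let $X$ be a smooth $G$-manifold and let $M$ be a component of $X^G$ which has the homotopy type of a finite complex and has normal bundle $M\times V$.
Assume that infinitely many $G$-vector bundles over $M$ with fiber $V$ have vanishing Atiyah-Singer class.
\begin{enumerate}
\item Infinitely many of these bundles $E$ are exotic normal bundles of $(X,M)$.
\item Their classes $c_1(E)$ lie in infinitely many orbits of $GL_b(\Z)$ on $H^2(M;\Q)$, where $b=\dim H^2(M;\Q)$, and so do their classes $c_1(E_k)$ for some $k$.
The set $\overline{TOP/O}_G(X)$ is infinite.
\end{enumerate}
\end{restatable}

Our proof is organized around the following notion.

\begin{definition}
A \emph{topological equivalence} of $G$-vector bundles is an equivariant homeomorphism of total spaces covering the identity of the base.
A bundle is \emph{topologically trivial} if it is topologically equivalent to a product bundle.
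\end{definition}

Thus a bundle with fiber $V$ is topologically trivial exactly when its classifying map to $BTOP_G(V)$ is nullhomotopic.
Here $TOP_G(V)$ is the group of equivariant homeomorphisms of $V$ with the compact-open topology.

Let $t$ be the order of $2$ in $\units$, and let $\C_k$ be $\C$ with $g_0$ acting by $\zeta^k$.
When $t$ is odd, define
\[
W(k)=\C_k\oplus\C_{2k}\oplus\C_{4k}\oplus\cdots\oplus\C_{2^{t-1}k}.
\]
In this case $t\ge3$ and $-1$ is not a power of $2$ modulo $p$, so no two summands are isomorphic as real representations.
Let $\mc O(1)$ be the hyperplane bundle on $\CP^N$ and let $x=c_1(\mc O(1))$.

\begin{restatable}{theorem}{TrivialThm}\label{thm: trivial}
Suppose $t$ is odd and let $W=W(k)$.
For each $N\ge1$ there is a complex vector bundle $\xi$ of rank $N$ over $\CP^N$ such that $\ch\xi=N+dx$ for an integer $d>0$ and $\xi\otimes_\C W$ is topologically trivial.
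\end{restatable}

The closest earlier statements known to us are the triviality of the associated lens space bundles as block bundles \cite[Section 4]{Wang}, and topological triviality over $S^2$ after stabilization \cite{WangStable}.

\subsection{Outline}
In Section \ref{sec: AS} we take the logarithm of $\mc M(E)$.
This shows that the hypothesis of Theorem \ref{thm: main} provides a summand $W^N$ of $V$ and a nonzero $\beta\in H^2(M;\Q)$ with $\beta^{N+1}=0$.
In Section \ref{sec: S2} we prove Theorem \ref{thm: trivial} for $N=1$ by showing that one explicit diffeomorphism has finite order up to isotopy.
Whitney sums then give topologically trivial bundles over $(S^2)^N$, and in Section \ref{sec: CPN} an elementary splitting principle carries them to $\CP^N$.
In Section \ref{sec: smoothing} we pull back to $M$ and apply ordinary smoothing theory away from the fixed set.

The idea of working over $\CP^N$ and removing torsion obstructions with its self-maps is Wang's.
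What is different here is that we work fiberwise and reduce to $S^2$.
This removes the Cappell-Weinberger theorem, the Conner-Floyd argument, the Euler and Pontryagin class computations, and the controlled construction that extends a block equivalence over the fixed set.
In their place we use surgery on a single manifold, a lens space times a square, and the finiteness of one pseudoisotopy group.
The smoothing theory of Kirby and Siebenmann takes the place of that of Hirsch and Mazur.
These classical results are stated where they are used, and no result of \cite{Schultz}, \cite{CW} or \cite{Wang} is assumed.

\section{Vanishing of the Atiyah-Singer Class}\label{sec: AS}

In this section we make the hypothesis of Theorem \ref{thm: main} explicit.
Write $\log Q_k(z)=\sum_{n\ge1}\phi_n(k)z^n/n!$.
The numbers $\phi_n(k)$ lie in $\Q(\zeta)$, and the automorphism $\zeta\mapsto\zeta^j$ sends $\phi_n(k)$ to $\phi_n(jk)$.
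Since $Q_{-k}(z)=Q_k(-z)$, replacing $k$ by $-k$ multiplies both $\phi_n(k)$ and $\ch_n(E_k)$ by $(-1)^n$.
Hence
\begin{equation}\label{eq: log}
\log\mc M(E)=\frac12\sum_{n\ge1}\ \sum_{k\in\units}\phi_n(k)\ch_n(E_k).
\end{equation}
The next lemma is a form of Ewing's calculation \cite{Ewing1}.

\begin{lemma}\label{lem: relations}
Let $n\ge1$ and let $a:\units\to\Q$ satisfy $a(-k)=(-1)^na(k)$.
Then $\sum_ka(k)\phi_n(k)=0$ if and only if $a(2k)=2^{n-1}a(k)$ for all $k$.
\end{lemma}
\begin{proof}
The partial fraction expansion of $1/\sinh$ gives
\[
\frac{d}{dz}\log Q_k(z)=\frac{-1}{\sinh(z+2\pi ik/p)}=\sum_{m\equiv2k\ (p)}\frac{(-1)^{m-1}}{z+\pi im/p}.
\]
So $\phi_n(k)=C_n\sum_{m\equiv2k}(-1)^{m-1}m^{-n}$, where $C_n\ne0$ does not depend on $k$.
For a character $\chi$ of $\units$ with $\chi(-1)=(-1)^n$, it follows that
\[
S_\chi:=\sum_k\chi(2k)\phi_n(k)=2C_n\sum_{m\ge1}\frac{(-1)^{m-1}\chi(m)}{m^n}=2C_n\left(1-2^{1-n}\chi(2)\right)L(n,\chi).
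\]
The value $L(n,\chi)$ is nonzero, by the Euler product if $n\ge2$ and by Dirichlet's theorem if $n=1$.
Thus $S_\chi=0$ exactly when $\chi(2)=2^{n-1}$.

Expand $a=\sum a_\chi\chi$ in these characters.
The Galois conjugates of $\sum_ka(k)\phi_n(k)$ are the numbers
\[
\sum_ka(k)\phi_n(jk)=\sum_\chi a_\chi S_\chi\overline{\chi}(2j),\qquad j\in\units.
\]
They vanish if and only if $a_\chi S_\chi=0$ for every $\chi$, which says that $a(2k)=2^{n-1}a(k)$ for all $k$.
\end{proof}

\begin{prop}\label{prop: AS}
We have $\mc M(E)=1$ if and only if $c_1(E_{2k})=c_1(E_k)$ and $\ch_n(E_k)=0$ for all $k$ and all $n\ge2$.
\end{prop}
\begin{proof}
Evaluate \eqref{eq: log} on a rational homology class of degree $2n$ and apply Lemma \ref{lem: relations}.
For $n\ge2$, the condition $a(2k)=2^{n-1}a(k)$ gives $a=2^{(n-1)t}a$, so it is equivalent to $a=0$.
\end{proof}

This is a restatement of \cite[Theorem 1.2 and Proposition 2.6]{Wang}.
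Suppose $t$ is odd and $\xi$ is a complex bundle.
The nonzero eigenbundles of $\xi\otimes W(k)$ are $\xi$, at the indices $2^jk$, and $\bar\xi$, at the indices $-2^jk$.
Therefore
\begin{equation}\label{eq: example}
\mc M(\xi\otimes W(k))=1\quad\text{whenever }\ch_n\xi=0\text{ for all }n\ge2.
\end{equation}

\begin{cor}\label{cor: hypothesis}
Under the hypotheses of Theorem \ref{thm: main}, $t$ is odd.
Moreover, there are $k\in\units$, $N\ge1$ and $\beta\in H^2(M;\Z)$ such that $V$ contains $W(k)^N$, the class $\beta$ has infinite order, and $\beta^{N+1}$ has finite order.
\end{cor}
\begin{proof}
The map $BU(r)\to\prod_{n=1}^rK(\Z,2n)$ given by the Chern classes has a fiber with finite homotopy groups.
So a finite complex carries only finitely many rank $r$ bundles whose integral Chern classes are all torsion.
By Proposition \ref{prop: AS}, there must then be a bundle $E$ with fiber $V$ such that $\mc M(E)=1$ and $c_1(E_k)\ne0$ for some $k$.

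The bundles $E_{2^jk}$ all have this same first Chern class, whereas $c_1(E_{-k})=-c_1(E_k)$.
So $-1$ is not a power of $2$, and $t$ is odd.
Rename $k$ so that $E_k$ has the least rank $N$ among the $E_{2^jk}$.
Then $N\ge1$ and $V$ contains $W(k)^N$.
By Newton's identities, the total Chern class of $E_k$ is
\[
\exp\sum_{n\ge1}(-1)^{n-1}(n-1)!\ch_n(E_k)=\exp c_1(E_k).
\]
Hence $c_1(E_k)^{N+1}=(N+1)!\,c_{N+1}(E_k)=0$.
Take $\beta$ to be the integral first Chern class of $E_k$.
\end{proof}

From now on, $t$ is odd and $W=W(k)$.

\section{Bundles over $S^2$}\label{sec: S2}

Our goal in this section is to trivialize $\mc O(m)\otimes W$ over $S^2=\CP^1$ for some $m>0$.
Let $SW$ be the unit sphere of $W$, and let $L=SW/G$, a lens space of dimension $2t-1\ge5$.
Choose a smooth function $\theta:\R\to I=[0,1]$ which is $0$ for $r\le1/3$ and $1$ for $r\ge2/3$.
The formula
\[
\gamma(w,r)=\left(e^{2\pi i\theta(r)}w,r\right)
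\]
defines a diffeomorphism of $SW\times I$, and also of $L\times I$, which is the identity near the boundary.
Stacking $m$ copies of $\gamma$ along $I$ gives $\gamma^m$ up to isotopy.

\subsection{Surgery and Pseudoisotopy}
Let $\mc S$ be the smooth simple structure set of $L\times I^2$ relative to the boundary.
It is a group under stacking along the first factor $I$.
A structure represents $0$ exactly when it is homotopic, relative to the boundary, to a diffeomorphism.
We use the following from \cite[Chapters 10, 13A and 13B]{Wall}.

\begin{theorem}[Wall]\label{thm: surgery}
There is an exact sequence of groups
\[
L^s_{2t+2}(G)\xrightarrow{\ \partial\ }\mc S\longrightarrow[\Sigma^2L_+,F/O],
\]
where $F/O$ classifies smooth normal invariants.
The multisignature homomorphism from $L^s_{2t+2}(G)$ to the representation ring of $G$ has finite kernel.
If $Z\to L\times I^3$ is a normal cobordism relative to the boundary from the identity to a structure $\Phi$, then its surgery obstruction $y$ satisfies $\partial y=[\Phi]$ and has multisignature $\sign_G(\widetilde Z)-\sign_G(SW\times I^3)$, where $\widetilde Z$ is the induced $G$-cover.
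\end{theorem}

For a compact manifold $P$, let $\mc C(P)$ be the group of \emph{pseudoisotopies}, that is, diffeomorphisms of $P\times I$ which are the identity on $P\times0\cup\partial P\times I$.
For the next theorem see \cite{HW}, \cite[Theorem 3.1]{Hatcher} and \cite{Igusa}.

\begin{theorem}[Hatcher-Wagoner]\label{thm: HW}
Let $P$ be a compact connected smooth manifold of dimension at least $6$, possibly with boundary, with $\pi_1P=G$ and $\pi_2P=0$.
There is an exact sequence
\[
Wh_1^+(G;\Z/2)\to\pi_0\mc C(P)\to Wh_2(G),
\]
whose outer terms are quotients of $(\Z/2)[G]$ and $K_2(\Z G)$ respectively.
\end{theorem}

The group $K_2(\Z G)$ is finite: it is finitely generated and maps with finite kernel to $K_2(\Q G)$ \cite{Kuku}, which is a torsion group \cite{Garland}.
So $\pi_0\mc C(L\times I)$ is finite.

The surgery step in the next proof is a version of Schultz's construction \cite{Schultz}.

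\begin{prop}\label{prop: twist}
Some positive power of $\gamma$ is isotopic to the identity of $L\times I$ relative to the boundary.
\end{prop}
\begin{proof}
We find first a homotopy, then a pseudoisotopy, then an isotopy.

Equivariant self-maps of $SW$ are sections of an oriented $S^{2t-1}$-bundle over $L$.
The groups $H^j(L;\pi_{j+1}S^{2t-1})$ are finite, so the space of such maps has finite fundamental group.
Hence some $\gamma^m$ is homotopic to the identity relative to the boundary.
The homotopy gives a self-map $\Phi$ of $L\times I^2$ which is $\gamma^m$ on $L\times I\times1$ and the identity on the rest of the boundary.
It is freely homotopic to the identity, so it is a simple homotopy equivalence and defines $[\Phi]\in\mc S$.
By stacking, we may replace $m$ and $[\Phi]$ by their multiples by any positive integer.

We claim that $[\Phi]$ has finite order.
The group $\pi_j(F/O)$ is finitely generated, and is finite unless $4$ divides $j$.
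The reduced rational homology of $\Sigma^2L_+$ lies in degrees $2$ and $2t+1$.
So $[\Sigma^2L_+,F/O]$ is finite, and after stacking there is a normal cobordism $Z$ from the identity to $\Phi$.
Let $y$ be its surgery obstruction.

The boundary of $\widetilde Z$ consists of two copies of $SW\times I^2$ glued by the lift of $\Phi$ on their boundaries.
This is the sphere bundle of $E=\mc O(\pm m)\otimes W$ over $S^2$.
Attaching the disk bundle $DE$ gives a closed oriented $G$-manifold $\widehat Z$ of dimension $2t+2$, with fixed set $S^2$ and normal bundle $E$.
By \eqref{eq: signature} and \eqref{eq: example}, the character $\sign_G(\widehat Z)$ vanishes at $g_0$.
By Galois conjugation it vanishes at every $g\ne1$, so it is $n$ times the regular representation for some integer $n$.
Neither $DE$ nor $SW\times I^3$ has homology in the middle degree $t+1$.
By additivity of the signature, the multisignature of $y$ is therefore also $n$ times the regular representation.

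Since $4$ divides $2t+2$, the $E_8$ form defines an element $\epsilon\in L^s_{2t+2}(G)$, whose multisignature is $8$ times the regular representation.
Thus $8y-n\epsilon$ has finite order.
So does $\partial\epsilon$, which is given by connected sum with a homotopy sphere \cite{KM}.
This proves that $[\Phi]=\partial y$ has finite order.

After stacking again, $\Phi$ is homotopic relative to the boundary to an element of $\mc C(L\times I)$.
A power of this element lies in the identity component, because $\pi_0\mc C(L\times I)$ is finite.
Restricting a path from that power to the identity to $L\times I\times1$ gives the required isotopy.
\end{proof}

\subsection{A Fiberwise Trivialization}
We now apply a form of the Alexander trick.
Sliding a compactly supported automorphism of $L\times\R$ from one end to the other is a standard device in bounded topology; see \cite{WW}.

\begin{prop}\label{prop: S2}
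There is an $m>0$ such that the bundle $\mc O(d)\otimes W$ over $S^2$ is topologically trivial whenever $m$ divides $d$.
\end{prop}
\begin{proof}
Choose $m>0$ with $\gamma^m$ isotopic to the identity as in Proposition \ref{prop: twist}.
By the clutching construction, it suffices to show that the loop $s\mapsto e^{2\pi im\theta(s)}\id_W$, $s\in[-\infty,\infty]$, is nullhomotopic in $TOP_G(W)$.

Embed $SW\times I$ in $W$ by $(w,r)\mapsto e^rw$.
Lift the isotopy to $SW\times I$ and extend it by the identity.
This gives a path $\gamma_u$ in $TOP_G(W)$ from $\gamma_0=\gamma^m$ to $\gamma_1=\id$.
Put
\[
\Gamma_{u,s}(v)=e^{-s}\gamma_u(e^sv)\quad\text{for }s\in\R,\qquad\Gamma_{u,\pm\infty}=\id.
\]
The homeomorphism $\Gamma_{u,s}$ is supported in the shell $e^{-s}\le|v|\le e^{1-s}$.
This shell shrinks to the origin as $s\to\infty$ and leaves every compact set as $s\to-\infty$.
So $\Gamma$ is continuous on $I\times[-\infty,\infty]$, and it is a nullhomotopy of the loop $s\mapsto\Gamma_{0,s}$.
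Finally, consider the homeomorphisms
\[
v\mapsto e^{2\pi im\theta(s+u\log|v|)}v,\qquad u\in I,\quad s\in[-\infty,\infty].
\]
They preserve $|v|$, so they form a continuous family even at $v=0$.
They give the clutching loop when $u=0$ and the loop $\Gamma_{0,s}$ when $u=1$.
\end{proof}

\section{Bundles over $\CP^N$}\label{sec: CPN}

In this section we deduce Theorem \ref{thm: trivial} from Proposition \ref{prop: S2}.
We then construct the maps to $\CP^N$ along which the resulting bundle will be pulled back.

\subsection{A Splitting Principle}
By cellular approximation, homotopy classes of maps from a complex of dimension at most $2N$ to $\CP^N$ correspond to integral cohomology classes of degree $2$.
For $d\ge1$ let $\lambda_d[z_0:\dots:z_N]=[z_0^d:\dots:z_N^d]$, so that $\lambda_d^*x=dx$.
Let $q:(S^2)^N\to\CP^N$ be the map with $q^*x=x_1+\dots+x_N$, where $x_j$ is the generator from the $j$-th factor.
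The degrees of $\lambda_d$ and $q$ are $d^N$ and $N!$, and $\lambda_dq\simeq q(\lambda_d\times\dots\times\lambda_d)$.

\begin{lemma}\label{lem: splitting}
Let $f:\CP^N\to B$ be a map to a path connected space.
Suppose that either
\begin{enumerate}
\item the homotopy groups of $B$ are finite, or
\item $fq$ is nullhomotopic.
\end{enumerate}
Then $f\lambda_d$ is nullhomotopic for some $d\ge1$.
\end{lemma}
\begin{proof}
We induct on $N$, the case $N=0$ being trivial.
Each hypothesis passes from $f$ to $f\lambda_d$ and to $f|_{\CP^{N-1}}$.
So we may assume that $f|_{\CP^{N-1}}$ is nullhomotopic.
Then $f$ is homotopic to the collapse $\CP^N\to S^{2N}$ followed by some $g\in\pi_{2N}B$, and $f\lambda_d$ is homotopic to the collapse followed by $d^Ng$.
It remains to see that $g$ has finite order, which is clear in the first case.

In the second case, let $T$ be the complement of the open top cell in $(S^2)^N$, and consider the Puppe sequence of based homotopy sets
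\[
[\Sigma(S^2)^N,B]\to[\Sigma T,B]\to\pi_{2N}B\to[(S^2)^N,B].
\]
The suspension of a product of spheres splits as a wedge with one sphere for each cell of positive dimension, and $\Sigma T$ is a retract of it.
So the first map is onto and the last map has trivial kernel.
The last map sends $N!\,g$ to $[fq]$, which is trivial.
Hence $N!\,g=0$.
\end{proof}

\TrivialThm*

\begin{proof}
Over a complex of dimension $2N$, rank $N$ complex bundles correspond bijectively to $K$-theory classes of rank $N$, because $BU(N)\to BU$ is $(2N+1)$-connected.
Take $m$ from Proposition \ref{prop: S2}, put $d=m\cdot N!$, and let $\xi$ be the rank $N$ bundle with class
\[
N+\sum_{j=1}^N(-1)^{j-1}\frac dj\,(\mc O(1)-1)^j\in K(\CP^N).
\]
Then $\ch\xi=N+d\log(e^x)=N+dx$.
The Chern character is injective on $K((S^2)^N)$, and $x_j^2=0$, so
\[
q^*\xi\cong\mc O(d)\times\dots\times\mc O(d).
\]
Thus $q^*(\xi\otimes W)$ is a product of topologically trivial bundles, and is itself topologically trivial.
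Apply Lemma \ref{lem: splitting} to the classifying map $\CP^N\to BTOP_G(W^N)$ of $\xi\otimes W$.
It shows that $\lambda_n^*\xi\otimes W$ is topologically trivial for some $n\ge1$.
Since $\ch\lambda_n^*\xi=N+ndx$, the bundle $\lambda_n^*\xi$ has the required properties.
\end{proof}

\subsection{Maps to $\CP^N$}
In \cite[Section 3]{Wang} the following fact is obtained from Sullivan models.
We give a direct argument.

\begin{lemma}\label{lem: map}
Let $K$ be a finite complex, and let $\beta\in H^2(K;\Z)$ be such that $\beta^{N+1}$ has finite order.
Then there is a map $f:K\to\CP^N$ such that $f^*x$ is a positive multiple of $\beta$.
\end{lemma}
\begin{proof}
We need a line bundle $\Lambda$, with integral first Chern class a positive multiple of $\beta$, and a nowhere zero section $(s_0,\dots,s_N)$ of $\Lambda^{\oplus(N+1)}$.
Then $f=[s_0:\dots:s_N]$ works.

Such a section always exists over the $(2N+1)$-skeleton.
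Given one over the $j$-skeleton, the obstruction to finding one over the $(j+1)$-skeleton lies in $H^{j+1}(K;\pi_jS^{2N+1})$.
Replace $\Lambda$ by $\Lambda^{\otimes d}$ and the section by $(s_0^d,\dots,s_N^d)$.
This changes the obstruction by the coefficient homomorphism induced by a self-map of $S^{2N+1}$ of degree $d^{N+1}$.
For $j=2N+1$ the obstruction is the Euler class $c_1(\Lambda)^{N+1}$, which has finite order and so is killed by a suitable $d$.
For larger $j$ the group $\pi_jS^{2N+1}$ is finite.
It is killed by every self-map of sufficiently divisible degree, since the telescope of the maps of degrees $2,3,4,\dots$ is the rationalization of the sphere.
After finitely many steps the section is defined on $K$.
\end{proof}

\section{Smoothing Topological Equivalences}\label{sec: smoothing}

A topological equivalence from $E$ to the normal bundle of $M$ gives a new smooth structure near $M$.
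It has to be joined to the old structure away from $M$.
The action is free in the region between them, so this is a non-equivariant problem.

An isomorphism between the underlying microbundles of two vector bundles over $Z$ determines an element of the group $[Z,TOP/O]$.
This element is natural in $Z$.
It is unchanged by a homotopy of the isomorphism and by adding the identity of a third vector bundle.
In particular, a homeomorphism $h:Z'\to Z$ of smooth manifolds induces an isomorphism of tangent microbundles, and so has a class $\sigma(h)\in[Z,TOP/O]$.
This class is zero for a diffeomorphism, and $\sigma(h)=0$ if and only if $\sigma(h^{-1})=0$.
The following is a case of the relative classification of smooth structures \cite[Essay IV]{KS}.

\begin{theorem}[Kirby-Siebenmann]\label{thm: KS}
Suppose $\dim Z\ge5$ and $\sigma(h)=0$, and let $C_0,C_1\subseteq Z$ be disjoint closed sets.
Then $Z$ has a smooth structure which agrees near $C_0$ with the structure transported by $h$, and near $C_1$ with the original structure.
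\end{theorem}

\subsection{Changing the Normal Bundle}
For a smooth $G$-vector bundle $E$, let $E^\circ$ be the quotient by $G$ of the complement of the zero section.
A topological equivalence $h:E'\to E$ induces a homeomorphism $(E')^\circ\to E^\circ$, and we write $\sigma(h)\in[E^\circ,TOP/O]$ for its class.

\begin{lemma}\label{lem: reglue}
Let $\nu$ be the normal bundle of a component $M$ of $X^G$, with $\dim\nu^\circ\ge5$.
Let $h:E\to\nu$ be a topological equivalence with $\sigma(h)=0$.
Then the smooth structure of the $G$-manifold $X$ can be changed inside any closed invariant tubular neighborhood of $M$, and not on $M$ itself, so that the normal bundle of $M$ becomes $E$.
\end{lemma}
\begin{proof}
Identify the neighborhood with $\{|v|\le3\}\subseteq\nu$.
Apply Theorem \ref{thm: KS} to $\nu^\circ$ with $C_0=\{0<|v|\le1\}/G$ and $C_1=\{|v|\ge2\}/G$, and lift the resulting structure to the $G$-cover.
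The lift is invariant.
It extends over $M$ by the structure transported from $E$, and over the rest of $X$ by the original structure.
\end{proof}

\begin{lemma}\label{lem: natural}
Let $h:E'\to E$ be a topological equivalence over a smooth manifold $P$, and let $f:P'\to P$ be smooth.
Then $\sigma(f^*h)$ is the pullback of $\sigma(h)$ along $(f^*E)^\circ\to E^\circ$.
\end{lemma}
\begin{proof}
Choose a Riemannian metric on $P$ and invariant connections on $E$ and $E'$.
Parallel transport along short geodesics describes the points near the fiber over $b\in P$ by pairs $(y,v)$, with $y\in T_bP$ and $v$ in that fiber.
This smoothly splits the tangent microbundles of $(E')^\circ$ and $E^\circ$ into $TP$ and the tangent microbundles along the fibers.
In these coordinates, the isomorphism induced by $h$ is $(y,v)\mapsto(y,h_{\exp y}(v))$, where $h_{\exp y}$ is the map on the fiber over $\exp y$, transported back to $b$.
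Replacing $\exp y$ by $\exp(uy)$ for $u\in I$ deforms it through isomorphisms to $(y,v)\mapsto(y,h_b(v))$.
So $\sigma(h)$ is the class of the isomorphism of tangent microbundles along the fibers, and this isomorphism commutes with pullback.
\end{proof}

\begin{prop}\label{prop: bundles on M}
Let $M$ be a connected smooth manifold with the homotopy type of a finite complex, and let $\nu=\nu_0\oplus(M\times W^N)$ be a $G$-vector bundle over $M$, with $N\ge1$.
Let $\beta\in H^2(M;\Z)$ be such that $\beta^{N+1}$ has finite order.
Then there is an integer $d>0$ with the following property.
For every $j\ge1$ there are a complex bundle $\xi_j$ with $\ch\xi_j=N+jd\beta$ and a topological equivalence
\[
h_j:\nu_0\oplus(\xi_j\otimes W)\to\nu\qquad\text{with }\sigma(h_j)=0.
\]
\end{prop}
\begin{proof}
Take $\xi$ and a topological equivalence $h:\xi\otimes W\to\CP^N\times W^N$ from Theorem \ref{thm: trivial}.
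After composing with a fixed element of $TOP_G(W^N)$, we may assume that $h$ is linear on one fiber.
The product $h\times\id_{\nu_0}$ is a topological equivalence over $\CP^N\times M$ with target $\CP^N\times\nu$.
Its class $\sigma$ is adjoint to a map
\[
\CP^N\to\Map(\nu^\circ,TOP/O).
\]
By Lemma \ref{lem: natural} and linearity on one fiber, this map lands in the component of the constant maps.
That component has finite homotopy groups, because $TOP/O$ does and $\nu^\circ$ has the homotopy type of a finite complex.
By Lemma \ref{lem: splitting}, the map becomes nullhomotopic after precomposition with some $\lambda_n$.

Choose a smooth $f:M\to\CP^N$ as in Lemma \ref{lem: map}, and put $f_j=\lambda_n\lambda_jf$.
Let $\xi_j=f_j^*\xi$, whose Chern character has the stated form.
Let $h_j$ be the pullback of $h\times\id_{\nu_0}$ along $(f_j,\id):M\to\CP^N\times M$.
Since $f_j$ factors through $\lambda_n$, Lemma \ref{lem: natural} gives $\sigma(h_j)=0$.
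\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\MainThm*

\begin{proof}
Take $k$, $N$ and $\beta$ from Corollary \ref{cor: hypothesis}, and write $V=V_0\oplus W^N$ with $W=W(k)$.
Apply Proposition \ref{prop: bundles on M} with $\nu_0=M\times V_0$, and put $E^j=\nu_0\oplus(\xi_j\otimes W)$ for $j\ge1$.
Each $E^j$ has fiber $V$, has vanishing Atiyah-Singer class by \eqref{eq: example}, and is an exotic normal bundle by Lemma \ref{lem: reglue}.

We have $c_1(E^j_k)=jd\beta$.
The class $c_1(E^j)$ is a sum of $t$ terms $\pm jd\beta$ with signs independent of $j$, and it is nonzero because $t$ is odd.
In both cases, the divisibility of the class in the lattice $H^2(M;\Z)/\text{torsion}$ is $j$ times a positive constant.
Divisibility is preserved by $GL_b(\Z)$, so different values of $j$ give different orbits.
This proves (1) and the first assertion of (2).

To distinguish the resulting $G$-manifolds, we must allow for diffeomorphisms that permute the fixed components, of which there may be infinitely many.
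Say that a fixed component has \emph{type $j$} if its normal bundle is isomorphic to the pullback of $E^j$ along a diffeomorphism onto $M$.
By the previous paragraph, a component has at most one type, and $M\subseteq X$ has none.
Choose a closed invariant tubular neighborhood of all of $X^G$.
For each $i$, apply Lemma \ref{lem: reglue} with $h_i^{-1}$ at every component of type $i$, making its normal bundle trivial.
This gives a $G$-smoothing of $X$ in which no component has a type.
Now apply Lemma \ref{lem: reglue} with $h_j$ at $M$, and call the result $Y_j$.
It has one component of type $j$ and no component of any other type.
So the $Y_j$ are distinct elements of $\overline{TOP/O}_G(X)$.
\end{proof}

\subsection{Stable Smoothings}
Since $\nu_0$ is arbitrary in Proposition \ref{prop: bundles on M}, we also recover \cite[Theorem 1.7]{Wang}.
Following Lashof \cite{Lashof}, let $TOP/O_G^{st}(X)$ be the set of $G$-smoothings of products of $X$ with representations, up to isotopy and multiplication by further representations.

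\begin{cor}[Wang]
Suppose $t$ is odd and $X$ is a smooth $G$-manifold.
If a component $M$ of $X^G$ has the homotopy type of a finite complex and $H^2(M;\Q)\ne0$, then $TOP/O_G^{st}(X)$ is infinite.
\end{cor}
\begin{proof}
Let $\nu_0$ be the normal bundle of $M$, let $\beta\in H^2(M;\Z)$ have infinite order, and let $N=\dim M$.
Proposition \ref{prop: bundles on M} and Lemma \ref{lem: reglue} give, for each $j\ge1$, a $G$-smoothing of $X\times W^N$ in which the $\zeta^k$-eigenbundle of the normal bundle of $M$ has first Chern class $c_1((\nu_0)_k)+jd\beta$.
This element of $H^2(M;\Q)$ is unchanged by isotopies and by multiplication by representations.
\end{proof}

\end{document}
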